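\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\La}{\Lambda}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{\sc Almost split sequences and the number of Auslander-Reiten components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Auslander, Reiten and Smal{\o} conjectured that the Auslander-Reiten quiver of a representation-infinite artin algebra has infinitely many connected components. Firstly, we show for an arbitrary artin algebra that the residue division rings of the modules in a component have bounded dimension, and we deduce that the conjecture follows from the second Brauer-Thrall conjecture. Then, we prove the conjecture for every artin algebra which is separable modulo its radical. This covers all finite rings, all artin algebras over a ring with perfect residue fields, and all algebras given by a quiver with relations over any field.
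\end{abstract}

\maketitle

\section*{Introduction}

Two basic questions arise about almost split sequences in a category. The first one is whether they exist; it is treated for exact categories and their subcategories by Liu, Ng and Paquette in \cite{LNP}. The second one is how much of the category they link together. Over a connected artin algebra of finite representation type, they link all the indecomposable modules. Auslander, Reiten and Smal{\o} conjectured that, on the contrary, the Auslander-Reiten quiver of a representation-infinite artin algebra always has infinitely many connected components; see \cite[Conjecture (3), p.~409]{ARS}. This was known for special classes, such as hereditary algebras and tame algebras; see \cite{Rin1, CB1}. Recently, Chang and Tang proved it for finite dimensional algebras over a perfect field; see \cite{ChT}. Their method is to let field automorphisms act on a one-parameter family of modules over the algebraic closure. It needs a base field, which rings such as algebras over $\mathbb Z/p^n$ may not have, and it needs this field to be perfect.

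\medskip

In this paper, we shall work over an arbitrary commutative artinian ring $R$. Our main result, Theorem \ref{main}, says that {\it the conjecture holds for every artin $R$-algebra $\La$ such that $\La/\rad\La$ is separable over $R/\rad R$}. In particular, it holds for all finite rings, for all artin $R$-algebras if the residue fields of $R$ are perfect, and for all algebras given by a quiver with relations over any field. The proof has two independent parts. In the first part, we make no assumption on $\La$. We show that the dimension of the division ring $\End(X)/\rad\End(X)$ stays bounded as $X$ runs through a component. From this, we derive the conjecture for {\it every} artin algebra having infinitely many indecomposable modules of bounded endolength, that is, satisfying the conclusion of the second Brauer-Thrall conjecture; see Theorem \ref{BT-ARS}. In the second part, we produce such modules by reducing to the theorem of Bautista and Bongartz over an algebraically closed field. For this purpose, we use the almost split sequences over a representation-finite quotient of $\La$ to build an algebra over the residue field whose modules correspond bijectively to those over $\La$. A replacement of this kind is obtained by other means in \cite{CCWX}, under the much stronger hypothesis that the indecomposable modules are determined by their composition factors; compare also \cite{LeZ}.

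\medskip

We do not settle the conjecture when $\La/\rad\La$ is inseparable. In that case, our results say that any counterexample would also be a counterexample to the second Brauer-Thrall conjecture.

\section{Preliminaries}

A commutative artinian ring is a finite product of local rings, and an algebra over it decomposes accordingly. Thus, until Theorem \ref{main}, we let $R$ be a commutative artinian local ring with maximal ideal $\m$ and residue field $k$, and we write $\ell$ for the $R$-length. Let $\La$ be an artin $R$-algebra. By a module, we mean an object of the category $\mmod\La$ of finitely generated left $\La$-modules, and modules are counted up to isomorphism. We refer to \cite{ARS} for the basic properties of almost split sequences, of the translations $\tau$ and $\tau^-$, of the Nakayama functor $\nu$, and of the Auslander-Reiten quiver $\Gamma_\La$. Minimal left and right almost split morphisms will be called {\it source} and {\it sink} morphisms, respectively. Two indecomposable modules are {\it neighbors} if they are joined by an arrow in $\Gamma_\La$.

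\medskip

The {\it residue degree} of an indecomposable module $X$ is
$$d(X)=\ell(\End(X)/\rad\End(X)).$$
It divides the $R$-length of every finitely generated $\End(X)$-module, and it is constant on each $\tau$-orbit. The integer $\ell(X)/d(X)$ is the length of $X$ over $\End(X)$, called the {\it endolength} of $X$. We shall say that $\La$ {\it has a family} if it has infinitely many indecomposable modules of bounded endolength.

\medskip

Put $b=1+\ell(\La)^2$. The construction of the translations shows that $\tau X$ and $\tau^-X$ have length at most $(b-1)\,\ell(X)$. Hence, the codomain of the source morphism and the domain of the sink morphism of $X$ have length at most $b\,\ell(X)$. Denote by $m_X(E)$ the multiplicity of $X$ as a direct summand of a module $E$. We shall need two standard facts.

\begin{Lemma}\label{basic}
Let $X$ be an indecomposable module.
\begin{enumerate}[$(1)$]
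\item There exist modules $X', X''$ of length at most $b\,\ell(X)$ such that, for all $E$,
$$m_X(E)\,d(X)=\ell\,\Hom(X,E)-\ell\,\Hom(X',E)+\ell\,\Hom(X'',E).$$
\item If $Y$ is a neighbor of $X$, then $d(X)$ divides $(b^2)!\;d(Y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $X\to X'$ be the source morphism, with cokernel $X''$. It suffices to take lengths in the exact sequence
$$0\to\Hom(X'',E)\to\Hom(X',E)\to\Hom(X,E)\to\Hom(X,E)/\rad(X,E)\to0.$$

(2) Write $\Irr=\rad/\rad^2$. Given an arrow $X\to Y$, let $a$ be the multiplicity of $X$ in the sink morphism of $Y$, and $a'$ that of $Y$ in the source morphism of $X$. Then
\begin{equation}\label{val}
a\,d(X)=\ell\,\Irr(X,Y)=a'\,d(Y).
\end{equation}
Since $a\,\ell(X)\le b\,\ell(Y)$ and $a'\,\ell(Y)\le b\,\ell(X)$, we have $aa'\le b^2$. This gives the claim for both ends of the arrow.
\end{proof}

An artinian local $R$-algebra $R'$ will be called an {\it unramified extension} of $R$ if it is a directed union of local finite \'etale $R$-algebras. In this case, $R'$ is flat over $R$, its maximal ideal is $\m R'$, and its residue field $k'$ is separable algebraic over $k$. For instance, the strict henselization of $R$ is an unramified extension whose residue field is a separable closure of $k$. For algebras over a field, statements like the following one can be found in \cite{JeL, Kas, ChT}.

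\begin{Lemma}\label{base}
Let $R'$ be an unramified extension of $R$, and put $\La'=\La\otimes_RR'$. Each indecomposable $\La'$-module $X'$ is a direct summand of $X\otimes_RR'$ for a unique indecomposable $\La$-module $X=\pi(X')$. The map $\pi$ is surjective with finite fibers and sends neighbors to neighbors. Moreover, the endolength of $\pi(X')$ is at most the $R'$-length of $X'$.
\end{Lemma}

\begin{proof}
By flatness, $\Hom(X\otimes R',Y\otimes R')=\Hom(X,Y)\otimes R'$ for all $\La$-modules $X, Y$. Since semisimple $k$-algebras remain semisimple over $k'$, we also have
$$\rad(X\otimes R',Y\otimes R')=\rad(X,Y)\otimes R'.$$
Being finitely presented, $X'$ is of the form $X_1\otimes_{R_1}R'$, where $R_1\subseteq R'$ is finite \'etale over $R$. The multiplication $X_1\otimes_RR_1\to X_1$ splits, and hence $X'$ is a direct summand of $X_1\otimes_RR'$. This gives the existence of $\pi(X')$. The uniqueness follows from the displayed formula. Clearly, $\pi$ is surjective with finite fibers.

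Let $f:Y'\to X'$ be an irreducible morphism between indecomposable modules, and let $g:E\to X$ be the sink morphism of $X=\pi(X')$. By the displayed formula, $g\otimes R'$ is radical and every radical morphism $Y'\to X\otimes R'$ factors through it. Thus $f$ factors through a radical morphism $E\otimes R'\to X'$. Therefore, $Y'$ is a direct summand of $E\otimes R'$, and $\pi(Y')$ is a direct summand of $E$.

Finally, let $e$ be the endolength of $X$, and put $D=\End(X)/\rad\End(X)$. As a module over its endomorphism ring, $X\otimes R'$ has a filtration with $e$ factors isomorphic to $D\otimes_kk'$. A non-zero idempotent annihilates none of these factors. Hence, its image has $R'$-length at least $e$.
\end{proof}

\section{Residue degrees in a component}

The aim of this section is to bound the residue degrees in a component of $\Gamma_\La$. We shall follow irreducible epimorphisms and monomorphisms along the translation, as is done for hereditary algebras in \cite{Rin1} and for group algebras in \cite{Erd}. In general, the translation does not preserve these two types. Our observation is that it preserves them up to a bounded error, and that divisibility removes the error when the residue degrees are large.

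\begin{Lemma}\label{error}
There exists an integer $c_0>0$ such that, for every irreducible epimorphism $f:X\to Y$ in $\mmod\La$,
$$\ell(\tau Y)\le\ell(\tau X)+c_0\quad\mbox{and}\quad \ell(\tau^-Y)\le\ell(\tau^-X)+c_0.$$
\end{Lemma}

\begin{proof}
Let $S$ be a simple submodule of the kernel of $f$, with projective cover $P_S$ and injective envelope $I_S$. Since $f$ is irreducible, the induced morphism $X/S\to Y$ is a retraction. It is thus enough to bound the translates of $X/S$.

If $P_1\to P_0$ is a minimal projective presentation of $X$, then $X/S$ has a presentation $P_1\oplus P_S\to P_0$. So $\tau(X/S)$ is a direct summand of the kernel of $\nu P_1\oplus\nu P_S\to\nu P_0$, whose length is at most $\ell(\tau X)+\ell(I_S)$.

Next, by the Horseshoe Lemma for injective co-presentations, the function $\ell(\tau^-(-))$ is subadditive on short exact sequences. Extending $S\to I_S$ to $X$ yields an exact sequence
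$$0\to X\to I_S\oplus X/S\to I_S/S\to0.$$
Hence, $\ell(\tau^-(X/S))\le\ell(\tau^-X)+\ell(\tau^-(I_S/S))$. As there are only finitely many simple modules, the lemma follows.
\end{proof}

We enlarge $c_0$ so that it also bounds the residue degrees of the indecomposable projective or injective modules. Put $N=(b^2)!$ and $c=Nc_0$. An indecomposable module $X$ will be called {\it large} if $d(X)>c$. In this case, by Lemma \ref{basic}(2), the integer
$$g(X)=d(X)/\gcd(d(X),N)>c_0$$
divides the residue degree, and hence the length, of every module in the $\tau$-orbit of $X$ or of a neighbor of $X$. In particular, these orbits contain no projective or injective module. We denote the almost split sequence starting at $X$ by
$$0\to X\to E(X)\to\tau^-X\to0.$$
Then $E(\tau^nX)\cong\tau^nE(X)$ for all $n\in\mathbb Z$, and the neighbors of $X$ are the modules $Y$ and $\tau Y$, where $Y$ is an indecomposable direct summand of $E(X)$.

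\begin{Lemma}\label{sign}
Let $X$ be large, and let $U$ be a non-zero direct summand of $E(X)$. Then the integers
$$\ell(\tau^nU)-\ell(\tau^nX)\quad\mbox{and}\quad\ell(\tau^{n+1}U)-\ell(\tau^nX),\quad\mbox{with } n\in\mathbb Z,$$
are either all positive or all negative.
\end{Lemma}

\begin{proof}
There exist irreducible morphisms $\tau^nX\to\tau^nU$ and $\tau^{n+1}U\to\tau^nX$. Thus, all these integers are non-zero multiples of $g(X)$. If $\tau^nX\to\tau^nU$ is an epimorphism, then
$$\ell(\tau^{n\pm1}U)-\ell(\tau^{n\pm1}X)\le c_0<g(X)$$
by Lemma \ref{error}, and so these two differences are negative. Therefore, the integers of the first kind have a common sign. By the same argument, so do those of the second kind. If the two signs were different, then $\ell(\tau^nU)$ would be a strictly monotone function from $\mathbb Z$ to the positive integers, which is absurd.
\end{proof}

We shall say that a module is {\it longer} or {\it shorter} than another one by comparing their $R$-lengths. A large module with no longer neighbor will be called a {\it peak}.

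\begin{Lemma}\label{nonpeak}
Let $X$ be large but not a peak. Then $E(X)=Y$ or $E(X)=Y\oplus Y'$, where $Y, Y'$ are indecomposable with $\ell(Y)>\ell(X)>\ell(Y')$. The neighbors longer than $X$ are $Y$ and $\tau Y$. Moreover, if a neighbor $Z$ of $X$ is large but not a peak, then $d(Z)=d(X)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{sign}, we may write $E(X)=Y\oplus V$, where $Y$ is indecomposable and longer than $X$. Assume that $V\ne0$. Since
$$\ell(V)=\ell(X)+\ell(\tau^-X)-\ell(Y)<\ell(\tau^-X),$$
the same lemma shows that $V$ and $\tau V$ are both shorter than $X$. On the other hand, if $Y'$ is an indecomposable direct summand of $V$, then $X$ occurs in the almost split sequence ending at $Y'$, and hence $\ell(\tau Y')+\ell(Y')\ge\ell(X)$. As $\ell(\tau V)+\ell(V)<2\,\ell(X)$, the module $V$ is indecomposable. This proves the first statement, and the second one follows from Lemma \ref{sign}. In particular, neither the source morphism nor the sink morphism of $X$ involves a repeated summand. The last statement now follows from (\ref{val}).
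\end{proof}

We can now prove the main result of this section.

\begin{Theo}\label{bounded}
Let $\La$ be an artin $R$-algebra. The residue degree is bounded on each connected component of $\Gamma_\La$.
\end{Theo}

\begin{proof}
Let $\mathcal C$ be a component. Assume first that $\mathcal C$ contains a peak $Z$ with $d(Z)>Nc$. Let $\Sigma$ consist of the $\tau$-orbit of $Z$ and of all modules obtained from it by repeatedly passing to a shorter neighbor. We claim that each $X\in\Sigma$ outside the orbit of $Z$ is large, is not a peak, and has the same residue degree as some neighbor of $Z$. This holds for the neighbors of the $\tau^nZ$, by Lemma \ref{basic}(2). Suppose that it holds for $X$, and let $Y$ be a shorter neighbor of $X$. By Lemma \ref{nonpeak}, $Y$ occurs with multiplicity one in the source or the sink morphism of $X$. Hence, $d(Y)\ge d(X)$ by (\ref{val}). So $Y$ is large. Having a longer neighbor, it is not a peak, and thus $d(Y)=d(X)$. This proves the claim.

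By Lemma \ref{sign}, $\Sigma$ is closed under $\tau$ and $\tau^-$, and the $\tau^nZ$ are peaks. Any other $X\in\Sigma$ has a longer neighbor in $\Sigma$, and its longer neighbors lie in a single $\tau$-orbit. Therefore, $\Sigma$ is closed under taking neighbors. That is, $\Sigma=\mathcal C$, and $d$ takes only finitely many values on $\mathcal C$.

Assume now that $\mathcal C$ contains no such peak. If $X\in\mathcal C$ satisfies $d(X)>N^2c$, then $X$ and its neighbors have residue degree greater than $Nc$. They are thus large but not peaks, and have the same residue degree by Lemma \ref{nonpeak}. Hence, on $\mathcal C$, the function $d$ is either constant or bounded by $N^2c$.
\end{proof}

\section{Families of modules}

In this section, we shall show that $\Gamma_\La$ has infinitely many components whenever $\La$ has a family. In view of Theorem \ref{bounded}, we look for modules of large residue degree. They will come from closed points of a variety which satisfy no new equation of small degree. Let $\bar k$ be an algebraic closure of $k$.

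\begin{Lemma}\label{point}
Assume that $[\bar k:k]$ is infinite. Let $B$ be a finitely generated commutative $k$-algebra which is a domain, and let $B_0$ be a finite dimensional subspace of $B$. Then $B$ has a maximal ideal $\n$ such that $\n\cap B_0=0$.
\end{Lemma}

\begin{proof}
Let $C=k[t_1,\ldots,t_s]\subseteq B$ be a Noether normalization, and consider the norm between the fields of fractions. The norm of a non-zero $f\in B$ is a non-zero element of $C\cap fB$. On $B_0$, the norm is given by a polynomial in the coordinates. Thus, its values lie in a finite dimensional subspace of $C$, and have degree less than some integer $e$ in each variable.

Now, $\bar k$ has elements of arbitrarily large degree over $k$. This follows from the primitive element theorem if $k$ is perfect, and by extracting $p^n$-th roots if $k$ is imperfect of characteristic $p$. Choose $\alpha\in\bar k$ of degree at least $e^s$. The homomorphism $C\to\bar k$ sending $t_j$ to $\alpha^{e^{j-1}}$ annihilates no non-zero polynomial of degree less than $e$ in each variable. Any maximal ideal of $B$ lying over its kernel has the desired property.
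\end{proof}

\begin{Prop}\label{unbounded}
Assume that $[\bar k:k]$ is infinite. If $\La$ has a family, then the residue degrees of the indecomposable $\La$-modules are unbounded.
\end{Prop}

\begin{proof}
Suppose that they are bounded by $d_0$. Then the modules in the family have bounded length. Let $n$ be minimal such that there are infinitely many modules, indecomposable or not, of length $n$. By the minimality, there exist a module $M$ and a simple module $S$ such that infinitely many modules of length $n$ occur as middle terms $E_v$ of extensions $v\in V=\Ext^1(S,M)$. Observe that $V$ is a $k$-vector space. Let $v_1,\ldots,v_r$ be a basis, with coordinate functions $x_1,\ldots,x_r$. Choose infinitely many points of $V$ with pairwise non-isomorphic middle terms. Passing to an irreducible component of their Zariski closure, we obtain an infinite set $\Omega$ of such points whose closure is irreducible. Let $B$ be the coordinate ring of this closure. It is a domain, and for any non-zero $f\in B$, there are infinitely many points of $\Omega$ at which $f$ does not vanish.

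Let $\n$ be a maximal ideal of $B$, and put $L=B/\n$ and $h=[L:k]$. The regular representation embeds $L$ in $M_h(k)$. Thus, $\sum v_i\otimes x_i$ defines an element of $V\otimes_kM_h(k)=\Ext^1(S^h,M^h)$, whose middle term will be denoted by $E_\n$. If $\n$ corresponds to $v\in\Omega$, then $E_\n=E_v$.

For any module $T$, composition with $v_i$ is a $k$-linear map from $\Hom(T,S)$ to the submodule of $\Ext^1(T,M)$ annihilated by $\m$. Let $A_{T,i}$ be its matrix, and consider the matrix $A_T=\sum x_iA_{T,i}$ over $B$. The connecting map $\Hom(T,S^h)\to\Ext^1(T,M^h)$ is given by the reduction $A_T(\n)$ of $A_T$ modulo $\n$. Therefore,
\begin{equation}\label{rank}
\ell\,\Hom(T,E_\n)=h\,\big(\ell\,\Hom(T,M\oplus S)-{\rm rank}_L\,A_T(\n)\big).
\end{equation}
Let $X$ be an indecomposable direct summand of $E_\n$. By (\ref{rank}) and Lemma \ref{basic}(1), $h$ divides $m_X(E_\n)\,d(X)$. So $m_X(E_\n)\ge h/d_0$. Since $\ell(E_\n)=nh$, we obtain $\ell(X)\le nd_0$. This bound does not depend on $\n$.

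If $\ell(T)\le bnd_0$, then the minors of $A_T$ are polynomials in the $x_i$ of degree at most $\ell\,\Hom(T,S)\le bnd_0\,\ell(S)$. By Lemma \ref{point}, we can fix $\n$ so that $A_T(\n)$ has the same rank as $A_T$, for all such $T$. Let $X_1,\ldots,X_t$ be the non-isomorphic indecomposable direct summands of $E_\n$. There exist infinitely many $v\in\Omega$ such that $A_T(v)$ has the same rank as $A_T$ whenever $T$ is one of the finitely many modules $X_j, X_j', X_j''$ of Lemma \ref{basic}(1). For these points, (\ref{rank}) yields
$$m_{X_j}(E_v)=m_{X_j}(E_\n)/h,\quad j=1,\ldots,t.$$
These summands account for the whole length $n$ of $E_v$. Hence, all these modules $E_v$ are isomorphic, contrary to the choice of $\Omega$.
\end{proof}

The main result of this section needs no hypothesis on the base ring.

\begin{Theo}\label{BT-ARS}
Let $\La$ be an artin $R$-algebra having infinitely many indecomposable modules of bounded endolength. Then $\Gamma_\La$ has infinitely many connected components.
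\end{Theo}

\begin{proof}
If $[\bar k:k]$ is infinite, this follows from Proposition \ref{unbounded} and Theorem \ref{bounded}. Otherwise, by the Artin-Schreier theorem, $k$ is algebraically closed or real closed. In particular, $k$ is perfect and the residue degrees are at most $4$. Thus, $\La$ has infinitely many indecomposable modules of bounded length.

By Cohen's theorem, $R$ is a finite algebra over $C(k)$, where $C(k)=k$ in characteristic zero, and $C(k)$ is the ring of Witt vectors of some fixed finite length otherwise. So we may assume that $R=C(k)$. Let $F\subseteq k$ be the perfect closure of the field generated by a transcendence basis over the prime field. Then $k$ is algebraic over $F$, and $[\bar k:F]$ is infinite. The ring $C(k)$ is the directed union of the rings $C(k_0)$, where $k_0\subseteq k$ is finite over $F$, and the inclusions between the latter are finite \'etale. Since $\La$ is a finitely presented $R$-module, there exist such a field $k_0$ and an artin $C(k_0)$-algebra $\La_0$ with $\La\cong\La_0\otimes_{C(k_0)}R$.

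By Lemma \ref{base}, $\La_0$ has a family. As $[\bar k:k_0]$ is infinite, $\Gamma_{\La_0}$ has infinitely many components. The map $\pi$ is surjective and sends each component of $\Gamma_\La$ into a single component of $\Gamma_{\La_0}$. Hence, $\Gamma_\La$ has infinitely many components.
\end{proof}

\section{Passing to the residue field}

It remains to find families. The aim of this section is to replace a suitable artin $R$-algebra by a $k$-algebra without changing the classification of its modules. We shall say that $\La$ is {\it elementary} if $\La/\rad\La$ is a product of copies of $k$, and {\it discrete} if it has only finitely many modules of each length.

\medskip

Our first lemma is an instance of the reduction algorithm for matrix problems; see \cite{Dro, CB3}. We include a proof, since we need it over $R$.

\begin{Lemma}\label{split}
Let $k$ be infinite, and let $\La$ be elementary and discrete. Then $d(X)=1$ for every indecomposable module $X$.
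\end{Lemma}

\begin{proof}
Call an object of an $R$-category {\it absolute} if its endomorphism ring is local with residue field $k$. By a {\it problem}, we mean a triple $(\mathcal A,\B,\partial)$, where $\mathcal A$ is a Hom-finite $R$-category of pairwise non-isomorphic absolute objects, $\B$ is an $\mathcal A$-bimodule with values in $\mmod R$, and $\partial:\mathcal A\to\B$ is an $R$-linear derivation, that is, $\partial(gf)=g\,\partial f+(\partial g)f$. We extend these data entrywise to finite direct sums. A {\it representation} is a pair $(M,x)$, where $M$ is such a direct sum and $x\in\B(M,M)$. A morphism $(M,x)\to(M',x')$ is a morphism $f:M\to M'$ such that $fx-x'f=\partial f$. It is invertible if and only if $f$ is.

Assume that, for each $M$, there are only finitely many representations $(M,x)$ up to isomorphism. We claim that every $(M,x)$ is a direct sum of absolute representations. We use induction on $\ell\,\B(M,M)$, the case where $\B(M,M)=0$ being trivial. We may assume that $\mathcal A$ consists of the indecomposable summands of $M$. Let $\B'$ be a maximal sub-bimodule of $\B$. Then $\bar\B=\B/\B'$ is annihilated by $\rad\mathcal A$ on both sides, has value $k$ at one pair $(M_i,M_j)$ of objects, and vanishes elsewhere. We first show that every representation of $(\mathcal A,\bar\B,\bar\partial)$ is a direct sum of absolute ones. Note that the restriction of $\bar\partial$ to $\rad\mathcal A$ is a bimodule homomorphism.

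If this restriction is non-zero, then it is surjective. Given $(L,y)$, choose a radical endomorphism $f$ of $L$ with $\bar\partial f=y$. Then $1+f$ is an isomorphism from $(L,y)$ onto $(L,0)$, which is a direct sum of absolute representations $(M_l,0)$. If the restriction is zero, then $\bar\partial=0$ by $R$-linearity. In this case $i\ne j$, since otherwise the $(M_i,\lambda)$ with $\lambda\in k$ would lift to infinitely many non-isomorphic representations of the given problem on $M_i$. So a representation is given by a matrix over $k$ on which we can perform independent row and column operations. It is thus a direct sum of copies of the $(M_l,0)$ and of $(M_i\oplus M_j,1)$, which are all absolute.

Let $\mathcal A'$ be the full subcategory formed by a complete set of non-isomorphic absolute representations $(L,y)$ of $(\mathcal A,\bar\B,\bar\partial)$. For each of them, choose a lift $\tilde y\in\B(L,L)$ of $y$. Regard $\B'$ as an $\mathcal A'$-bimodule, and for $f:(L,y)\to(L',y')$, put
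$$\partial'f=\partial f-f\tilde y+\tilde y'f\in\B'(L,L').$$
Then $(\mathcal A',\B',\partial')$ is a problem, and $((L,y),z)\mapsto(L,\tilde y+z)$ defines a fully faithful functor from its representations to those of $(\mathcal A,\B,\partial)$. This functor is dense by the preceding paragraph, because any isomorphism $f:M\to L$ carries $(M,x)$ onto $(L,(fx-\partial f)f^{-1})$. The new problem inherits the finiteness assumption, and $\ell\,\B'(M,M)<\ell\,\B(M,M)$. This proves the claim.

Finally, take for $\mathcal A$ two disjoint copies of the category of indecomposable projective $\La$-modules, for $\B$ the homomorphisms from the first copy to the second one, and $\partial=0$. The representations are the morphisms $P_1\to P_0$ between projective modules. For given $P_1$ and $P_0$, they are determined up to isomorphism by their cokernels. So the claim applies. As the cokernel functor is full and dense, the lemma follows.
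\end{proof}

Next, we shall construct a $k$-linear model of a representation-finite module category. It is given by deformed mesh relations, in the spirit of \cite{BoG}. We shall use the Radical Layers Theorem of Igusa and Todorov; see \cite[(4.3)]{IgT}. It says that an almost split sequence $0\to\tau X\to E\to X\to0$ over an artin algebra induces, for each $i\ge1$, an exact sequence
$$0\to\rad^{i-1}(-,\tau X)\to\rad^i(-,E)\to\rad^{i+1}(-,X)\to0.$$

\begin{Prop}\label{model}
Let $\La$ be elementary and representation-finite, with $d(X)=1$ for every indecomposable module $X$. Put $\K=\mmod\La$ and $\bar\K=\K/\m\K$. There exist an elementary $k$-algebra $\La^\flat$, a bijection $X\mapsto X^\flat$ from the $\La$-modules to the $\La^\flat$-modules, and a full $k$-linear functor $\mmod\La^\flat\to\bar\K$ sending $X^\flat$ to $X$, such that
\begin{enumerate}[$(1)$]
\item $\dim_k\Hom(W^\flat,X^\flat)=\ell\,\Hom(W,X)$, for all modules $W, X$;
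\item the bijection matches the indecomposable projective modules, and hence it preserves the composition multiplicities;
\item the kernels of $\K\to\bar\K$ and of $\mmod\La^\flat\to\bar\K$ lie in the square of the radical.
\end{enumerate}
\end{Prop}

\begin{proof}
An endomorphism of an indecomposable module is never irreducible. Thus, $\m\K\subseteq\rad^2\K$. For each indecomposable $X$, fix a sink morphism $\theta X=\bigoplus_aY_a\to X$ with the $Y_a$ indecomposable. Let $Q$ be the quiver with an arrow $a:Y_a\to X$ for each of its components. Since the residue degrees are one, the arrows form $k$-bases of the spaces $\Irr(Y,X)$. Let $\mathcal S$ be the completed path category of $Q$ over $k$, with arrow ideal $J$. We have a full functor from $\mathcal S$ onto the category of indecomposable objects of $\bar\K$.

If $X$ is not projective, let $(f_a):\tau X\to\theta X$ be the kernel of the sink morphism. Choose $\varphi_a\in J$ having the same image in $\bar\K$ as $f_a$, and put $r_X=\sum_aa\varphi_a$. Let $\mathcal I$ be the closed ideal generated by the $r_X$, and let $\K^\flat$ be the additive hull of $\mathcal S/\mathcal I$. We obtain a full functor $\K^\flat\to\bar\K$ whose kernel lies in the square of the radical. In the rest of the proof, we identify the objects of $\K^\flat$ with those of $\K$ and write $(W,X)$ for $\K^\flat(W,X)$. Put
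$$h(W,X)=\dim_k(W,X)\quad\mbox{and}\quad H(W,X)=\ell\,\K(W,X).$$

We first show that $h\le H$. Let $G$ be the graded quotient of $kQ$ by the quadratic parts of the $r_X$. It maps onto the graded categories ${\rm gr}\,\K$ and ${\rm gr}\,\K^\flat$ associated with the radical filtrations. For $i\ge1$, its definition gives an exact sequence
$$G_{i-1}(W,\tau X)\to G_i(W,\theta X)\to G_{i+1}(W,X)\to0,$$
where $\tau X=0$ if $X$ is projective. The corresponding sequence for ${\rm gr}\,\K$ is exact. This is clear if $X$ is projective, and follows from the Radical Layers Theorem otherwise. By induction on the degree, $G\to{\rm gr}\,\K$ is an isomorphism. Therefore, $h\le H$, and $\mathcal I$ contains a power of $J$.

It follows that $\mathcal I$ is generated by the $r_X$ modulo $J\mathcal I$, and also modulo $\mathcal IJ$. Every element of $J(W,X)$ is uniquely of the form $\sum_aau_a$, and it lies in $J\mathcal I$ if and only if all the $u_a$ lie in $\mathcal I$. Hence, the complex
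\begin{equation}\label{right}
0\to(W,\tau X)\to(W,\theta X)\to\rad\K^\flat(W,X)\to0
\end{equation}
is exact, except that the first map could have a kernel. Fix an indecomposable $W$, and let $\kappa_X$ be the dimension of this kernel. For a function $u$ which is additive on direct sums, put $\Delta_X(u)=u(X)-u(\theta X)+u(\tau X)$. Then
$$\Delta_X(H(Z,-))=\delta_{Z,X}\quad\mbox{and}\quad\Delta_X(h(W,-))=\delta_{W,X}+\kappa_X,$$
for all indecomposable $X, Z$. The first equation shows that $H$ and $\Delta$ are given by mutually inverse square matrices. The second one then yields
$$h(W,-)=H(W,-)+\textstyle\sum_Z\kappa_Z\,H(Z,-).$$
Since $h\le H$, all the $\kappa_Z$ vanish. That is, $h=H$ and (\ref{right}) is exact.

Let $X$ be non-projective. Since $(f_a)$ is a source morphism, the linear parts of the $\varphi_a$ form a basis of the span of the arrows starting at $\tau X$. Thus, every element of $J(\tau X,W)$ is uniquely of the form $\sum_au_a\varphi_a$. Arguing as above, we get an exact sequence
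\begin{equation}\label{left}
0\to(X,W)\to(\theta X,W)\to\rad\K^\flat(\tau X,W)\to0,
\end{equation}
where the injectivity follows from $h=H$ by counting dimensions. If $Z$ is injective in $\K$, then no relation starts at $Z$, and $\rad\K^\flat(Z,-)$ is a projective functor.

We now study the finite dimensional contravariant functors on $\K^\flat$. By (\ref{right}), their category has global dimension at most two. Let $S_X$ be the simple functor at $X$. If $X$ is not projective in $\K$, then (\ref{right}) and (\ref{left}) show that $\Ext^i(S_X,(-,W))=0$ for $i=0,1$. So the first two terms of a minimal injective co-resolution of $(-,W)$ are direct sums of functors $U_P=\Hom_k((P,-),k)$, where $P$ is indecomposable projective in $\K$.

We claim that $U_P$ is a projective functor. The only simple covariant functors which can have projective dimension two are those at the objects $\tau X$, with $X$ not projective. By (\ref{left}), the second extension group of such a functor with coefficients in $(P,-)$ is the cokernel of $(P,\theta X)\to(P,X)$, which is zero. Thus, $(P,-)$ has injective dimension at most one, and $U_P$ has a minimal projective resolution
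$$0\to(-,C_1)\to(-,C_0)\to U_P\to0,$$
induced by a radical morphism $u:C_1\to C_0$. We have
$$H(-,C_0)-H(-,C_1)=H(P,-)=H(-,\nu P).$$
Since $H$ is invertible, $C_0\cong C_1\oplus\nu P$. On the other hand, $\Ext^1(U_P,U_P)=0$ because $U_P$ is injective. As in \cite[(2.5)]{AIR}, this implies that every morphism $C_1\to C_0$ is of the form $vu+uw$, and hence is radical. Therefore, $C_1=0$. This proves the claim.

The endomorphism algebra of an additive generator of $\K^\flat$ has thus global dimension at most two and dominant dimension at least two. By Auslander's theorem, $\K^\flat$ is equivalent to $\mmod\La^\flat$ for a basic $k$-algebra $\La^\flat$; see \cite[(VI.5)]{ARS}. An indecomposable module is projective if and only if its sink morphism is a monomorphism. By (\ref{right}), $\K^\flat$ and $\K$ have the same indecomposable projective objects $P$. In particular, $\La^\flat$ is elementary. Finally, the composition multiplicities of $X^\flat$ and $X$ are the numbers $h(P,X)=H(P,X)$.
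\end{proof}

We shall go one step beyond finite type by means of a subspace problem, a device due to Nazarova and Roiter; see \cite{Rin2}. Let $\La$ be elementary with a complete set of orthogonal primitive idempotents $e_1,\ldots,e_n$ and corresponding simple modules $S_1,\ldots,S_n$. Let $I\subseteq\rad\La$ be a minimal two-sided ideal. Then $I$ is annihilated by $\rad\La$ on both sides, and it is spanned over $k$ by an element $\iota=e_t\iota e_s$. Consider the canonical morphisms of $\La/I$-modules
\begin{equation}\label{datum}
T=\rad(\La e_s)\stackrel{q}{\longrightarrow}T'=T/I\stackrel{j}{\longrightarrow}P=\La e_s/I.
\end{equation}
The cokernel of $jq$ is $S_s$. For any $\La/I$-module $M$, we have an exact sequence
\begin{equation}\label{V}
0\to\Hom(S_s,M)\to\Hom(P,M)\to\Hom(T,M)\to V(M)\to0,
\end{equation}
where $V(M)=\Ext^1_\La(S_s,M)$ is a $k$-vector space. Let $V'(M)$ be the image of $\Hom(T',M)$ in $V(M)$. An {\it admissible pair} $(M,U)$ consists of a $\La/I$-module $M$ and a subspace $U$ of $V(M)$ with $U\cap V'(M)=0$. An isomorphism of such pairs is an isomorphism of modules which matches the subspaces.

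\begin{Lemma}\label{pairs}
There is a bijection between the isomorphism classes of $\La$-modules and those of admissible pairs. It respects direct sums, and the module corresponding to $(M,U)$ has length $\ell(M)+\dim_kU$.
\end{Lemma}

\begin{proof}
For a $\La$-module $X$, the submodule $M=\{x\in X\mid\iota x=0\}$ is functorial in $X$ and contains $\rad X$ and $(1-e_s)X$. Thus, $X/M\cong S_s^r$ for some $r$. Conversely, let $M$ be any $\La/I$-module. An extension $0\to M\to X\to S_s^r\to0$ is given by the classes in $V(M)$ of some $u_1,\ldots,u_r\in\Hom(T,M)$. Here, $X$ is generated by $M$ and elements $x_i=e_sx_i$ such that $ax_i=u_i(a)$ for $a\in T$. If $m\in M$ and $\lambda_i\in R$, then
$$\iota\,(m+\textstyle\sum\lambda_ix_i)=(\sum\lambda_iu_i)(\iota).$$
This vanishes if and only if the class of $\sum\lambda_iu_i$ lies in $V'(M)$. So $M$ is the whole annihilator of $\iota$ in $X$ if and only if the classes of the $u_i$ form a basis of a subspace $U$ such that $(M,U)$ is admissible. In this case, any isomorphism between two middle terms restricts to the submodules and induces an element of ${\rm GL}_r(k)$ on the quotients. The lemma follows.
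\end{proof}

Since $\m$ annihilates $V$, the admissible pairs depend only on the category $\bar\K$, where $\K=\mmod\La/I$. This leads to the main result of this section.

\begin{Theo}\label{transfer}
Let $\La$ be an elementary artin $R$-algebra, and let $I\subseteq\rad\La$ be a minimal two-sided ideal. Assume that $\La/I$ is representation-finite and that its indecomposable modules have residue degree one. Then there exist an elementary $k$-algebra $A$ and a bijection between the isomorphism classes of $\La$-modules and those of $A$-modules, which preserves lengths and direct sums.
\end{Theo}

\begin{proof}
We apply Proposition \ref{model} to $\La/I$, and put $A'=(\La/I)^\flat$. Choose morphisms
$$T^\flat\stackrel{q^\flat}{\longrightarrow}T'^{\,\flat}\stackrel{j^\flat}{\longrightarrow}P^\flat$$
having the same images in $\bar\K$ as those in (\ref{datum}). Since $j$ is a sink morphism, its components give bases of the spaces of irreducible morphisms ending at $P$. By Proposition \ref{model}(3), the same holds for $j^\flat$. Thus, $j^\flat$ is a sink morphism, that is, an isomorphism onto the radical of $P^\flat=A'e_s$.

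If $S$ is simple, then $\Hom(X^\flat,S^\flat)\to\bar\K(X,S)=\Hom(X,S)$ is a surjection between spaces of the same dimension, and hence a bijection. Since $q$ is surjective, it follows that no non-zero morphism from $T'^{\,\flat}$ to a simple module annihilates $q^\flat$. So $q^\flat$ is surjective. By Proposition \ref{model}(2), its kernel $I^\flat$ is isomorphic to $S_t^\flat$.

Consider the left $A'$-module
$$\mathfrak r=T^\flat\oplus\textstyle\bigoplus_{i\ne s}\rad(A'e_i).$$
We let $k^n=\bigoplus_ike_i$ act on the right according to this decomposition, with $\mathfrak re_s=T^\flat$. The morphism $j^\flat q^\flat$ induces a surjection $\rho:\mathfrak r\to\rad A'$ of $A'$-$k^n$-bimodules, with kernel $I^\flat$. Define a product on $\mathfrak r$ by $xy=\rho(x)y$. It is associative, nilpotent and compatible with the two actions of $k^n$. Thus, $A=k^n\oplus\mathfrak r$ is an elementary $k$-algebra with radical $\mathfrak r$. Moreover, $I^\flat$ is a minimal two-sided ideal of $A$ with $A/I^\flat\cong A'$, and the morphisms (\ref{datum}) for $A$ are $q^\flat$ and $j^\flat$.

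Let $V_A$ and $V_A'$ be the corresponding functors on $\mmod A'$. As $\m V(M)=0$, the space $V(M)$ is the cokernel of $\bar\K(P,M)\to\bar\K(T,M)$. Hence, the full functor $\mmod A'\to\bar\K$ induces a natural surjection $V_A(M^\flat)\to V(M)$, which maps $V_A'(M^\flat)$ onto $V'(M)$. By (\ref{V}) and Proposition \ref{model}(1), both $V_A(M^\flat)$ and $V(M)$ have dimension
$$\ell\,\Hom(T,M)-\ell\,\Hom(P,M)+\ell\,\Hom(S_s,M).$$
So this surjection is an isomorphism. Finally, the automorphism groups of $M$ and of $M^\flat$ both map onto the automorphism group of $M$ in $\bar\K$, through which they act on $V(M)$. Therefore, $\La$ and $A$ have the same admissible pairs up to isomorphism, and we conclude by Lemma \ref{pairs}.
\end{proof}

\section{The number of components}

We shall now combine the preceding results with the theorem of Bautista and Bongartz: a finite dimensional algebra over an algebraically closed field is representation-finite if it has only finitely many indecomposable modules of each dimension; see \cite{Bau, Bon}.

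\begin{Prop}\label{finite}
Let $k$ be infinite. If $\La$ is elementary and discrete, then it is representation-finite.
\end{Prop}

\begin{proof}
We use induction on $\ell(\La)$, the semisimple case being trivial. Let $I\subseteq\rad\La$ be a minimal two-sided ideal. Then $\La/I$ is discrete, and hence representation-finite. By Lemma \ref{split} and Theorem \ref{transfer}, we may replace $\La$ by a discrete elementary $k$-algebra $A$. By Lemma \ref{split} again, every indecomposable $A$-module $X$ has residue degree one. Thus, for any field extension $L$ of $k$, the ring $\End(X\otimes L)$ is local with radical $\rad\End(X)\otimes L$.

Let $L$ be finite over $k$, and let $Y$ be an indecomposable $A\otimes L$-module. Choose an indecomposable $A$-module $X$ and $A$-linear maps $f:X\to Y$ and $g:Y\to X$ with $gf=1$. Fix a non-zero $k$-linear form $t$ on $L$. There exist $A\otimes L$-linear maps $\tilde f:X\otimes L\to Y$ and $\tilde g:Y\to X\otimes L$ such that $\tilde f$ extends $f$ and $(1\otimes t)\tilde g=g$. Applying $1\otimes t$ to $\tilde g\tilde f\in\End(X)\otimes L$ gives the identity. So $\tilde g\tilde f$ is not in the radical, and hence it is invertible. Therefore, $Y\cong X\otimes L$.

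Every $A\otimes\bar k$-module is defined over a finite extension of $k$. Hence, the indecomposable $A\otimes\bar k$-modules are exactly the $X\otimes\bar k$, with $X$ an indecomposable $A$-module. By the theorem of Bautista and Bongartz, their dimensions are bounded. Being discrete, $A$ is representation-finite.
\end{proof}

We are now able to prove the main theorem, in which $R$ is no longer assumed to be local. Recall that a component of $\Gamma_\La$ is {\it regular} if it contains no projective or injective module.

\begin{Theo}\label{main}
Let $R$ be a commutative artinian ring, and let $\La$ be an artin $R$-algebra such that $\La/\rad\La$ is separable over $R/\rad R$. If $\La$ is representation-infinite, then it has a family, and $\Gamma_\La$ has infinitely many connected components. In particular, $\Gamma_\La$ has infinitely many regular components.
\end{Theo}

\begin{proof}
Passing to a direct factor, we may assume that $R$ is local. Let $R'$ be its strict henselization. The residue field $k'$ of $R'$ is separably closed, and hence infinite. By Lemma \ref{base}, $\La'=\La\otimes_RR'$ is representation-infinite. By the separability, $\La'/\rad\La'$ is a product of full matrix algebras over $k'$. That is, the basic algebra of $\La'$ is elementary. It is not discrete by Proposition \ref{finite}. Thus, $\La'$ has infinitely many indecomposable modules of bounded length. By Lemma \ref{base}, $\La$ has a family, and by Theorem \ref{BT-ARS}, $\Gamma_\La$ has infinitely many components. Only finitely many of them contain a projective or an injective module.
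\end{proof}

The separability is automatic in each of the following cases.

\begin{Cor}
The conjecture of Auslander, Reiten and Smal{\o} holds for
\begin{enumerate}[$(1)$]
\item every artin algebra over a commutative artinian ring whose residue fields are perfect;
\item every finite dimensional algebra given by a quiver with admissible relations over an arbitrary field.
\end{enumerate}
\end{Cor}

We end with the case of finite rings, where the residue division rings are finite fields.

\begin{Cor}
The following statements are equivalent for a finite ring $\La$.
\begin{enumerate}[$(1)$]
\item The ring $\La$ is representation-finite.
\item The quiver $\Gamma_\La$ has only finitely many connected components.
\item The fields $\End(X)/\rad\End(X)$, with $X$ a finite indecomposable module, have bounded cardinality.
\end{enumerate}
\end{Cor}

\begin{proof}
Statement (1) clearly implies the other two. Now, $\La$ is an artin algebra over some $\mathbb Z/n$, whose residue fields are perfect. If $\La$ is representation-infinite, then Statement (2) fails and $\La$ has a family, by Theorem \ref{main}. Since there are only finitely many modules of each length, the residue degrees in this family are unbounded. So Statement (3) fails as well.
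\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} {\sc T. Adachi, O. Iyama and I. Reiten}, ``$\tau$-tilting theory'', Compos. Math. 150 (2014) 415--452.

\bibitem{ARS} {\sc M. Auslander, I. Reiten and S. O. Smal{\o}}, ``Representation Theory of Artin Algebras'', Cambridge Studies in Advanced Mathematics 36 (Cambridge University Press, 1995).

\bibitem{Bau} {\sc R. Bautista}, ``On algebras of strongly unbounded representation type'', Comment. Math. Helv. 60 (1985) 392--399.

\bibitem{Bon} {\sc K. Bongartz}, ``Indecomposables are standard'', Comment. Math. Helv. 60 (1985) 400--410.

\bibitem{BoG} {\sc K. Bongartz and P. Gabriel}, ``Covering spaces in representation-theory'', Invent. Math. 65 (1982) 331--378.

\bibitem{ChT} {\sc W. Chang and Q. Tang}, ``Infinitely many components in Auslander-Reiten quivers of representation-infinite algebras over perfect fields'', arXiv:2607.24466.

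\bibitem{CCWX} {\sc L. Chen, Z. Chen, Y. Wen and W. Xia}, ``Composition factors and finite representation type'', arXiv:2610.38813.

\bibitem{CB1} {\sc W. Crawley-Boevey}, ``On tame algebras and bocses'', Proc. London Math. Soc. 56 (1988) 451--483.

\bibitem{CB3} {\sc W. Crawley-Boevey}, ``Matrix reductions for artinian rings, and an application to rings of finite representation type'', J. Algebra 157 (1993) 1--25.

\bibitem{Dro} {\sc Yu. A. Drozd}, ``Tame and wild matrix problems'', Lecture Notes in Mathematics 832 (Springer, 1980) 242--258.

\bibitem{Erd} {\sc K. Erdmann}, ``On Auslander-Reiten components for group algebras'', J. Pure Appl. Algebra 104 (1995) 149--160.

\bibitem{IgT} {\sc K. Igusa and G. Todorov}, ``Radical layers of representable functors'', J. Algebra 89 (1984) 105--147.

\bibitem{JeL} {\sc C. U. Jensen and H. Lenzing}, ``Homological dimension and representation type of algebras under base field extension'', Manuscripta Math. 39 (1982) 1--13.

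\bibitem{Kas} {\sc S. Kasjan}, ``Auslander-Reiten sequences under base field extension'', Proc. Amer. Math. Soc. 128 (2000) 2885--2896.

\bibitem{LeZ} {\sc B. Le and B. Zhu}, ``Composition factor algebras and finite representation type'', arXiv:2610.41527.

\bibitem{LNP} {\sc S. Liu, P. Ng and C. Paquette}, ``Almost split sequences and approximations'', arXiv:1203.5009.

\bibitem{Rin1} {\sc C. M. Ringel}, ``Finite dimensional hereditary algebras of wild representation type'', Math. Z. 161 (1978) 235--255.

\bibitem{Rin2} {\sc C. M. Ringel}, ``Report on the Brauer-Thrall conjectures'', Lecture Notes in Mathematics 831 (Springer, 1980) 104--136.

\end{thebibliography}

\end{document}
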